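# The unstable homology of classical Lie algebras over an associative algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorems of Loday–Quillen–Tsygan and Loday–Procesi compute the homology of $\mathfrak{gl}_N(A)$, $\mathfrak{so}_N(A)$ and $\mathfrak{sp}_N(A)$ in the limit $N\to\infty$. We describe the correction at finite $N$, in all degrees, for every unital algebra $A$ in characteristic zero. It has a convergent filtration whose $d$-th layer is the homology of a supergroup acting on the derived scheme of $(d|d)$-dimensional representations of $A$. The supergroup is $GL(d|d)$ in the linear case and the periplectic group in the other two cases. The integer $N$ enters only through a character and a shift. For smooth $A$ this is a theorem of Hochschild–Kostant–Rosenberg type for the morphism $\mathsf{Lie}\to\mathsf{Ass}$, and we compute the higher homology of the first linear layer by differential forms.

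## 1 Introduction

Cyclic homology entered Lie theory with the theorem of Loday–Quillen [LQ] and Tsygan [Ts]. For a unital algebra $A$ over a field $k$ of characteristic zero, it says that the homology of $\mathfrak{gl}_\infty(A)$ is the graded symmetric algebra on $HC_{*-1}(A)$. Loday and Procesi [LP] obtained the orthogonal and symplectic versions for algebras with involution.

Much less is known for matrices of a fixed size. The main complete computations concern curves and their thickenings: the theorem of Garland and Lepowsky [GL], and the strong Macdonald conjecture, proved by Fishel, Grojnowski and Teleman [FGT]; see also [Te]. Koszul duality turns the general problem into one about representation homology [BFPRW], again with $N\times N$ matrices.

Campos and Tamaroff [CT] formulated the Hochschild–Kostant–Rosenberg (HKR) problem for a morphism of operads $\mathcal P\to\mathcal Q$. It asks for a geometric description of the homology of a smooth $\mathcal Q$-algebra regarded as a $\mathcal P$-algebra. Their criterion requires the Koszul dual morphism to have the PBW property. This excludes $\mathsf{Lie}\to\mathsf{Ass}$, whose dual is $\mathsf{Ass}\to\mathsf{Com}$. For this morphism, the problem with trivial coefficients is that of describing the homology of $\mathfrak{gl}_1(A)$, the least stable case of all.

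We treat all ranks together, and we do not assume that $A$ is smooth. There are three cases, listed below. In the last two, $A$ has an involution, and $\mathfrak g_N(A)$ consists of the skew-adjoint matrices for a split form. The periplectic supergroup $Pe(d)$ is the stabiliser of an odd symmetric form on $k^{d|d}$, and $\det$ is its character given on the even subgroup by the determinant on $k^{d|0}$.

| Type | $\mathfrak g_N$ | $G_d$ | $\chi$ | $s$ |
|---|---|---|---|---|
| linear | $\mathfrak{gl}_N$, $N\geq 1$ | $GL(d\vert d)$ | $\mathrm{Ber}^N$ | $N$ |
| orthogonal | $\mathfrak{so}_N$, $N\geq 2$ | $Pe(d)$ | $\det^{2-N}$ | $N/2$ |
| symplectic | $\mathfrak{sp}_N$, $N\geq2$ even | $Pe(d)$ | $\det^{2+N}$ | $N/2$ |

Let $\mathfrak c$ be the cyclic complex of $A$, or its skew-dihedral part in the involutive cases, viewed as an abelian dg Lie algebra. Let $\mathfrak s_N(A)$ be the homotopy fibre of the trace $\mathfrak g_N(A)\to\mathfrak c$. The stable theorems say that $\mathfrak s_\infty(A)$ has trivial Lie algebra homology. Thus the Chevalley–Eilenberg complex $C_*(\mathfrak s_N(A))$ measures their failure at finite rank.

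Write $A_d$ for the dg algebra of functions on the derived superscheme of representations of $A$ on $k^{d|d}$, compatible with the involution if there is one.

**Theorem A.** *Up to quasi-isomorphism, $C_*(\mathfrak s_N(A))$ has a decreasing filtration $F^0,F^1,\dots$ by $\operatorname{Sym}(\mathfrak c)$-modules such that $F^d$ has no homology below degree $ds$ and*
$$F^d/F^{d+1}\simeq C_*(G_d;\,A_d\otimes\chi)\langle ds\rangle .$$

Here $C_*(G_d;-)$ computes supergroup homology and $\langle ds\rangle$ raises degrees by $ds$. The homology of $\mathfrak g_N(A)$ itself is recovered by base change.

**Corollary.** *There is a convergent spectral sequence*
$$E^1_{d,j}=\operatorname{Tor}^{\operatorname{Sym}(\mathfrak c)}_{j-ds}\bigl(k,\,C_*(G_d;A_d\otimes\chi)\bigr)\Longrightarrow H_j(\mathfrak g_N(A)).$$
*The column $d=0$ is the stable homology $H_*\operatorname{Sym}(\mathfrak c[1])$.*

In degree $j$, only representations of dimension $(d|d)$ with $d\leq j/s$ contribute. We make no claim that the spectral sequence degenerates in general.

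If $A$ is finitely generated and smooth, then $A_d$ is the coordinate ring of a smooth supervariety, and Theorem A becomes a statement of HKR type. Differential forms appear already in the first layer.

**Theorem B.** *Let $A$ be a finitely generated smooth associative $\mathbb C$-algebra, and let $X$ be the spectrum of its largest commutative quotient. In the linear case, $H_j(\mathfrak s_N(A))$ vanishes for $0<j<N$. It is the space of $GL(1|1)$-coinvariants of $\mathcal O(\operatorname{Rep}_{1|1}A)\otimes\mathrm{Ber}^N$ for $j=N$, and*
$$H_j(\mathfrak s_N(A))\cong\bigoplus_{i\geq N}H^{2i-j}_{\mathrm{dR}}(X)\qquad\text{for } N<j<2N.$$

The closest antecedent of Theorem A that we know comes from physics. Murthy [Mu] expanded finite-rank unitary matrix integrals in terms which can be written as $U(d|d)$ integrals with a Berezinian insertion; see [Bu]. This is an identity of Euler characteristics, of the same shape as the linear case of Theorem A. Budzik and Gaiotto [BG] propose a categorification by a different construction, namely a large-$d$ limit of relative cohomologies of $\mathfrak{gl}_{d|d}$ current algebras.

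Our proof writes $C_*(\mathfrak s_N(A))$ as the invariants of an odd Laplacian complex attached to a universal $A$-module, and then filters by the rank of that module. The relation between odd Laplacians and half-Berezinians is classical; see [Še]. The splitting argument of Section 3.3 is a derived form of an argument of Deligne [De]. We combine it with nilpotent descent in the sense of Mathew [Ma], and with a telescope argument like that of [BS, §11]. For related work on free rigid stable categories, see [BHR].

**Structure.** Section 2 recalls the stable theory and defines the objects in Theorem A. Section 3 proves that theorem. Section 4 contains examples, the proof of Theorem B, and a finiteness result. The Appendix collects what we use about supergroups, Schur functors and idempotent algebras.

**Notation and conventions.** A complex is a super vector space graded by $\frac12\mathbb Z$, with an odd differential of degree $-1$. Signs are governed by parity, and an ordinary complex has parity equal to its degree modulo $2$. We write $[1]$ for suspension, $\Pi$ for change of parity, and $\langle s\rangle$ for the shift which preserves parity. We ignore the parity of characters. An object is *$s$-connective* if its homology vanishes below degree $s$, and *connective* means $0$-connective.

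We use [HA] for $\infty$-categories. Since $k$ has characteristic zero, we may model commutative algebras and their modules by strict dg objects.

## 2 The stable case

### 2.1 The trace and its fibre

Choose a quasi-free resolution $R=\bigoplus_{j\geq1}V^{\otimes j}\to A$ of $A$ as a *non-unital* algebra, with $V$ in non-negative degrees. In the involutive cases, choose it with a compatible involution preserving $V$. The cobar-bar resolution will do. Then $R_+=T(V)$ resolves $A_+\cong A\times k$. Put
$$\mathfrak c=R/[R,R]\qquad\text{or}\qquad \mathfrak c=R/\bigl([R,R]+\{r+r^*\}\bigr),$$
according as the type is linear or involutive. By Feigin and Tsygan [FT], the first complex computes $HC_*(A)$. The second computes its skew part.

Let $E=k^{N|0}$ in the linear and orthogonal cases, and let $E=k^{0|N}$ in the symplectic case. In the involutive cases, give $E$ a split even supersymmetric form. Then $\mathfrak g_N(R)$ is $\operatorname{End}(E)\otimes R$, or the Lie algebra of its skew elements. The supertrace $\mathfrak g_N(R)\to\mathfrak c$ is a surjection of dg Lie algebras.

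**Definition 2.1.** We write $\mathfrak s_N(A)$ for the kernel of this map. We put $K=C_*(\mathfrak g_N(R);\operatorname{Sym}\mathfrak c)$, where a matrix acts on $\operatorname{Sym}\mathfrak c$ by multiplication by its supertrace.

**Lemma 2.2.** *We have $K\simeq C_*(\mathfrak s_N(A))$ and $k\otimes^{\mathbb L}_{\operatorname{Sym}\mathfrak c}K\simeq C_*(\mathfrak g_N(A))$. In the linear case, the class $t\in H_0(\mathfrak c)$ of $1\in A$ acts nilpotently on each $H_j(K)$.*

*Proof.* The module $\operatorname{Sym}\mathfrak c$ is induced from the trivial module of $\mathfrak s_N(A)$, so the first claim is Shapiro's lemma. The second holds because $K$ is semi-free over $\operatorname{Sym}\mathfrak c$.

For the third, lift $1$ to $e\in R_0$ and put $x=\mathrm{id}_E\otimes e$. By Cartan's formula, the action $\operatorname{ad}_x+Nt$ of $x$ on $K$ is null-homotopic. Filter $K$ by Chevalley–Eilenberg length; this filtration is finite in each degree. On the first page, $\operatorname{ad}_x$ is the adjoint action of the identity matrix of $\mathfrak{gl}_N(A)$, which is zero. So $\operatorname{ad}_x$ is nilpotent on each $H_j(K)$. $\square$

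### 2.2 Representation superschemes

Let $U=U_d=k^{d|d}$. In the involutive cases it carries its standard odd supersymmetric form, so that $\operatorname{End}(U)$ has an involution. In all cases $G_d$ is the automorphism supergroup of $U$.

**Definition 2.3.** Let $R'\to A$ be a quasi-free *unital* resolution, with involution if appropriate. We write $A_d$ for the commutative dg superalgebra corepresenting
$$S\longmapsto\operatorname{Hom}\bigl(R',\operatorname{End}(U_d)\otimes S\bigr),$$
where homomorphisms preserve any involutions present. The group $G_d$ acts on $A_d$ by conjugation.

This is the super version of the derived representation scheme of [BKR]; see [BRW] for involutions and even forms.

## 3 The theorem in finite rank

We treat the three types simultaneously. Outside of explicit models, all tensor products are derived.

### 3.1 The universal module

In the linear case, let $\mathcal D$ be the oriented Brauer category with loop value $0$, generated by an object $Z$ and its dual. In the involutive cases, let $\mathcal D$ be the periplectic Brauer supercategory [KT], generated by an object $Z$ with a non-degenerate odd supersymmetric form. We use their diagram bases:

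> **(D)** The maps from the unit to a tensor product of copies of $Z$ and $Z^\vee$ have a basis indexed by the matchings of the factors, each pair being a copy of the copairing. In the linear case, each pair joins a $Z$ to a $Z^\vee$. In the periplectic case, any two copies of $Z$ may be joined, and the copairing is odd and antisymmetric.

Let $\mathcal T$ be the derived $\infty$-category of dg presheaves on $\mathcal D$, with Day convolution. Homology is computed objectwise, and connective objects are closed under tensor products. Evaluation at the unit gives a functor $\Gamma$ to complexes, which preserves limits, colimits and connectivity. A *ring* will mean a commutative algebra in $\mathcal T$. Over any ring the unit module is compact, so dualisable modules are compact.

For a ring $S$, let $\mathfrak M_A(S)$ be the space of dualisable $S$-modules with an action of $A$. In the involutive cases we include a non-degenerate odd supersymmetric form for which $*$ is the adjoint. Formally, we take homotopy fixed points of the duality $M\mapsto\Pi M^\vee$.

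Let $X$ be $Z$ or $U_d$. For a quasi-free unital algebra $R'$, the strict actions of $R'$ on $X\otimes S$ are corepresented by a quasi-free ring $\mathcal O(R',X)$. The functor $\mathcal O(-,X)$ is left Quillen, with right adjoint $S\mapsto\operatorname{End}_S(X\otimes S)$. Actions are classified by maps to the endomorphism algebra [HA, §4.7.1]. Hence $\mathcal O(R',X)$ corepresents the fibre of $\mathfrak M_{R'}(S)\to\mathfrak M_k(S)$ over $X\otimes S$. In the involutive cases one takes homotopy fixed points in this statement. They are computed by involution-preserving maps, since $R'$ is quasi-free and $2$ is invertible.

Put $\mathcal O=\mathcal O(R_+,Z)$. Since $\mathfrak M_{A\times k}=\mathfrak M_A\times\mathfrak M_k$, this ring corepresents triples
$$\bigl(M\in\mathfrak M_A(S),\quad M'\in\mathfrak M_k(S),\quad M\oplus M'\simeq Z\otimes S\ \text{ in }\mathfrak M_k(S)\bigr).\tag{1}$$
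The universal $M$ and its dual have the semi-free connective models
$$M=R\otimes_{R_+}(Z\otimes\mathcal O),\qquad M^\vee=(Z^\vee\otimes\mathcal O)\otimes_{R_+}R.$$
Indeed, $R=V\otimes R_+$ is a semi-free resolution of the summand $A$ of $A\times k$, and likewise on the other side. The pairing of $M^\vee$ with $M$, or the form on $M$, is pulled back from $Z\otimes\mathcal O$ along the action maps.

We need two rings of embeddings. For a dualisable $S$-module $X$, let $\operatorname{St}(k^{p|q},X)$ corepresent maps $i\colon k^{p|q}\to X$ and $r\colon X\to k^{p|q}$ with a homotopy $ri\simeq\mathrm{id}$. Equivalently, it corepresents decompositions $X\simeq k^{p|q}\oplus X'$.

For $X\in\mathfrak M_k(S)$, let $\operatorname{Emb}(U,X)$ corepresent decompositions $X\simeq U\oplus X'$ in $\mathfrak M_k$. In the linear case this is $\operatorname{St}(U,X)$. In the involutive cases it corepresents maps $i\colon U\to X$ with a homotopy from the pulled-back form to the standard one.

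**Lemma 3.1.** *We have $\Gamma(\operatorname{Emb}(U,Z))\simeq k$.*

*Proof.* Let $\Phi$ be the free ring on the coordinates of $(i,r)$, or of $i$ in the involutive cases. Let $\Psi$ be the free commutative superalgebra on the entries of $ri$, or on those of a supersymmetric form on $U$. By construction, $\operatorname{Emb}(U,Z)=\Phi\otimes_\Psi k$. By (D), the map $\Psi\to\Gamma(\Phi)$ is an isomorphism. $\square$

### 3.2 The odd Laplacian

Let $W$ be a dualisable module with a non-degenerate form $\operatorname{Sym}^2W\to\mathbf 1[1]$. In a strict model, contraction of two factors is a square-zero second-order operator $\Delta$, and we put
$$\mathcal H(W)=(\operatorname{Sym}W,\ \partial+\Delta),$$
where $\partial$ is the internal differential.

Here is a description independent of the model. The graded dual algebra of the coalgebra $\operatorname{Sym}W$ acts on $\operatorname{Sym}W$. The form is an element of this algebra. It therefore makes $\operatorname{Sym}W$ a weight graded module over the free commutative algebra $\Lambda[\epsilon]$, where $\epsilon$ is odd, of degree $-1$ and weight $-2$. Let $T$ be the semi-free $\Lambda[\epsilon]$-module on generators $e_j$ of degree $0$ and weight $-j$, for $j\geq0$, with $\partial e_j=\epsilon e_{j-2}$. Then $\mathcal H(W)$ is the weight zero part of $\operatorname{Sym}W\otimes_{\Lambda[\epsilon]}T$. In particular, $\mathcal H$ commutes with base change.

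**Lemma 3.2.**

1. *If $W$ is connective, then so is $\mathcal H(W)$.*
2. *For orthogonal sums, $\mathcal H(W\oplus W')\simeq\mathcal H(W)\otimes\mathcal H(W')$.*
3. *If $W$ is a finite-dimensional graded super vector space, then the homology of $\mathcal H(W)$ is the top exterior power of the odd part of $W$.*

*Proof.* The object $\mathcal H(W)$ has an exhaustive filtration with quotients $\operatorname{Sym}^jW$, which gives (1). The map $T\to T\otimes T$ sending $e_j$ to $\sum e_a\otimes e_{j-a}$ is linear over the coproduct of $\Lambda[\epsilon]$. Projecting to biweight $(0,0)$ gives the map in (2), and it is an equivalence on associated graded objects.

For (3), decompose $W$ into hyperbolic planes. Each contributes the complex $k[x]\otimes\Lambda[\theta]$ with differential $\partial_x\partial_\theta$, whose homology is spanned by $\theta$. $\square$

For $X\in\mathfrak M_k(S)$, define
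$$W(X)=(E\otimes X)[1]\oplus(X^\vee\otimes E^\vee)\qquad\text{or}\qquad W(X)=(E\otimes X)\langle\tfrac12\rangle,$$
according as the type is linear or involutive. The form is evaluation in the first case and the product form in the second. Write $\mathcal H=\mathcal H(W(M))$.

**Proposition 3.3.** *We have $\Gamma(\mathcal O)=\operatorname{Sym}\mathfrak c$, and $\Gamma(\mathcal H)\simeq K$ as modules over this algebra, after a non-zero rescaling of $\mathfrak c$.*

*Proof.* We use the strict models. By (D), the graded algebra $\Gamma(\operatorname{Sym}_{\mathcal O}W(M))$ is the symmetric algebra on connected diagrams. A generator of $\mathcal O$ is a letter of $V$ with two legs. A generator of $W(M)$ has one leg, and carries a letter of $V$ and a vector of $E$ or $E^\vee$. So each connected diagram is a circle or an interval.

Circles are traces of non-empty cyclic words. In the involutive cases they may also be reversed. Adjunction for an odd form changes the sign of the supertrace, so reversal identifies $r$ with $-r^*$. Thus the circles span $\mathfrak c$ in every case.

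An interval with ordered ends is an element of
$$E\otimes(R\otimes_{R_+}R)\otimes E^\vee[1]=\operatorname{End}(E)\otimes R^2[1].$$
In the linear case the two ends are distinguished. In the involutive cases, exchanging them acts by $x\mapsto-x^*$, because the copairing is antisymmetric. Thus the intervals span $\mathfrak g_N(R^2)[1]$. The internal differential on circles and intervals is that of $R$.

The operator $\Delta$ joins two ends. Joining the right end of $x$ to the left end of $y$ gives $xy$. The sum over all ways of joining two distinct intervals is therefore a fixed non-zero multiple of their commutator. Joining the two ends of one interval gives a fixed non-zero multiple of its supertrace. After rescaling the generators, we obtain
$$\Gamma(\mathcal H)=C_*(\mathfrak g_N(R^2);\operatorname{Sym}\mathfrak c).$$
Finally, $R^2\to R$ is a quasi-isomorphism, since it models $A\otimes^{\mathbb L}_{A\times k}A\to A$. $\square$

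The categorical dimension of $M$ is $t$ in the linear case. It is $0$ in the involutive cases, since there $M\simeq\Pi M^\vee$. **From now on, we localise $\mathcal O$ so that $\dim M-c$ is invertible for every integer $c\neq0$.** By Lemma 2.2, this does not change $\Gamma(\mathcal H)$.

### 3.3 Splitting off lines

For dualisable modules, write $Q\prec P$ if $Q$ is a retract of $P\otimes Y$ for some dualisable $Y$. Let $P_{p|q}(X)$ be the Schur functor of the rectangle with $p$ rows of length $q$. It is the unit if $pq=0$. We abbreviate $P_{d|d}$ to $P_d$.

**Proposition 3.4.** *Let $X$ be a dualisable $S$-module such that $\dim X-c$ is invertible for every integer $c\neq p-q$. Let $Q\prec P_{p|q}(X)$ and $S'=\operatorname{St}(k^{p|q},X)$. Then:*

1. *for every $S$-module $Y$, the map $Q\otimes Y\to Q\otimes Y\otimes S'$ is injective on homology;*
2. *$Q$ lies in the thick tensor ideal generated by $Q\otimes S'$.*

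*Proof.* We argue by induction on $p+q$; the case $p=q=0$ is trivial. If $p=0<q$, replace $X$ by $\Pi X$ and exchange $p$ and $q$. So assume $p\geq1$. We first prove both conclusions with $S'$ replaced by $S_1=\operatorname{St}(k^{1|0},X)$.

As a module, $S_1$ is the cofibre of multiplication by $1-\gamma$ on $\operatorname{Sym}(X\oplus X^\vee)$, where $\gamma$ is the copairing. Its unit factors through the direct summand
$$D=\operatorname{colim}_jD_j,\qquad D_j=\operatorname{Sym}^jX\otimes\operatorname{Sym}^jX^\vee .$$
The map $\gamma^j\colon S\to D_j$ is a non-zero rational multiple of the copairing of $\operatorname{Sym}^jX$.

Lengthen the first row of the rectangle by $j$ boxes. Their contents $c$ satisfy $c\geq q>q-p$, so each $\dim X+c$ is invertible. Lemma A.2 and the branching rule give $Q\prec P_{p|q}(X)\prec\operatorname{Sym}^jX$. By the triangle identity, $Q\to Q\otimes D_j$ is then a split monomorphism. Passing to the colimit gives (1).

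Let $J_j$ be the fibre of $S\to D_j$, let $J=\operatorname{colim}J_j$, and consider $\varphi\colon Q\otimes J\to Q$. This map vanishes on each $Q\otimes J_j$, so it kills every map from a compact object. The map $\varphi\otimes J$ vanishes on each $Q\otimes J_j\otimes J_j$. By the telescope triangle, it factors through a direct sum of compact objects. Hence $\varphi\circ(\varphi\otimes J)=0$, and $Q$ is a retract of the cofibre of this composite. That cofibre is an extension of $Q\otimes D$ by $Q\otimes D\otimes J$, which gives (2).

Over $S_1$ we have $X\simeq\mathbf 1\oplus X'$ with $\dim X'=\dim X-1$, and $S'=\operatorname{St}(k^{p-1|q},X')$. By the branching rule, $P_{p|q}(\mathbf 1\oplus X')$ is a sum of Schur functors of $X'$ whose diagrams contain $p-1$ rows of length $q$. Thus $Q\otimes S_1\prec P_{p-1|q}(X')$, and the induction hypothesis applies over $S_1$.

Both conclusions are transitive along $S\to S_1\to S'$. For (2), use that every $S'$-module $Y$ is a retract of $S'\otimes_SY$. $\square$

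### 3.4 The filtration

To a dualisable module $P$, Appendix A.3 attaches a fibre sequence $I(P)\to\mathbf 1\to L(P)$, where $L(P)$ is the idempotent algebra which kills $P$. Put
$$I_d=I(P_d(M)),\qquad L_d=L(P_d(M)),\qquad F^d=\Gamma(\mathcal H\otimes I_d).$$
We have $I_0=\mathbf 1$, so $F^0\simeq K$. Since $P_{d+1}\prec P_d$, we have $I_{d+1}\otimes L_d=0$, and so $I_{d+1}\otimes I_d\simeq I_{d+1}$. This gives fibre sequences of $\operatorname{Sym}\mathfrak c$-modules
$$F^{d+1}\longrightarrow F^d\longrightarrow\Gamma(\mathcal H\otimes I_d\otimes L_{d+1}).\tag{2}$$

**Lemma 3.5.** *The complex $F^d$ is $d$-connective.*

*Proof.* The module $I_d$ has an exhaustive filtration with quotients $P_d(M)\otimes Y$, where $Y$ is connective. The ring $S'=\operatorname{St}(U_d,M)$ is connective. By Proposition 3.4(1), it therefore suffices to show that $\mathcal H\otimes S'$ is $d$-connective.

Choose a line $\ell\subset E$, isotropic in the involutive cases. This is where we use $N\geq2$ in the orthogonal case. Then $W(M)$ has an orthogonal summand $Y\oplus Y^\vee[1]$ with the hyperbolic form, where $Y=(\ell\otimes M)[1]$ or $Y=(\ell\otimes M)\langle\frac12\rangle$.

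Over $S'$, the module $U_d$ splits off $M$. So the hyperbolic space built in the same way from $U_d$ splits off $W(M)$, with connective complement. In the linear case, its odd part has $d$ generators of degree $1$ and $d$ of degree $0$. In the involutive cases, it has $2d$ generators of degree $\frac12$. Lemma 3.2 now shows that $\mathcal H\otimes S'$ is the tensor product of a line in degree $d$ and a connective module. $\square$

### 3.5 The layers

Fix $d$, and write $U=U_d$ and $G=G_d$. Put $B=L_{d+1}\otimes\operatorname{Emb}(U,M)$.

**Lemma 3.6.** *The $\mathcal O$-algebra $B$ corepresents equivalences $U\simeq M$ in $\mathfrak M_k$. The module $P_d(M)\otimes L_{d+1}$ lies in the thick tensor ideal generated by $B$.*

*Proof.* Suppose that $M\simeq U\oplus M''$ over some ring. If $M''=0$, then $P_{d+1}(M)=0$ by the hook criterion. Conversely, let $\mu$ be the square of side $d+1$ with its corner removed. Then $\mathbb S_\mu(U)$ is a non-zero super vector space, and $\mathbb S_\mu(U)\otimes M''$ is a summand of $P_{d+1}(M)$. So $P_{d+1}(M)=0$ if and only if $M''=0$. This proves the first claim. It also shows that $B'=L_{d+1}\otimes\operatorname{St}(U,M)$ corepresents equivalences $U\simeq M$ of plain modules.

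By Proposition 3.4(2), the module $P_d(M)\otimes L_{d+1}$ lies in the thick tensor ideal generated by $B'$. In the linear case $B'=B$. In the involutive cases, the form on $M$ becomes a non-degenerate odd form on $U$ over $B'$. It is pulled back from the universal such form, so it is isometric to the standard one by Lemma A.1. This gives a ring map $B\to B'$, and hence $B'$ is a retract of $B\otimes B'$. $\square$

Let $B^\bullet$ be the Čech nerve of $B$, so that $B^n=B^{\otimes_{\mathcal O}(n+1)}$. Using the finite stages $I^{(j)}$ of Appendix A.3, put
$$\Theta_j(X)=\mathcal H(W(X))\otimes I^{(j)}(P_d(X))\qquad\text{for }X\in\mathfrak M_k(S).$$
These constructions commute with base change.

**Proposition 3.7.** *The cosimplicial complex $\Gamma(\Theta_j(M)\otimes B^\bullet)$ is equivalent to the standard cochain complex of the $G$-module $A_d\otimes\Theta_j(U)$, compatibly in $j$.*

*Proof.* Let $\mathfrak X_n(S)$ be the space of objects of $\mathfrak M_A(S)$ equipped with $n+1$ equivalences to $U$ in $\mathfrak M_k(S)$. Automorphisms of $U$ are corepresented by $\mathcal O(G)$. In the involutive cases this uses the smoothness of the orbit map in Lemma A.1. The tautological $G$-equivariant representation on $U\otimes A_d$ therefore identifies $\mathfrak X_\bullet$ with the nerve of the action of $G$ on $\operatorname{Spec}A_d$. So $\mathfrak X_\bullet$ is corepresented by $\mathcal A^\bullet=A_d\otimes\mathcal O(G)^{\otimes\bullet}$.

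By (1) and Lemma 3.6, a point of $B^n$ is a point of $\mathfrak X_n$ together with a decomposition $M\oplus M'\simeq Z$. The localisation of $\mathcal O$ imposes no condition here, since $\dim U=0$. Forgetting the decomposition gives a cosimplicial ring map $\mathcal A^\bullet\to B^\bullet$. Using the first equivalence $U\simeq M$, we obtain
$$B^n\simeq\mathcal A^n\otimes\operatorname{Emb}(U,Z)$$
as $\mathcal A^n$-algebras. By Lemma 3.1, the map $Y\to\Gamma(Y\otimes_{\mathcal A^n}B^n)$ is an equivalence for every dg $\mathcal A^n$-module $Y$.

The object $M\otimes B^\bullet$ is pulled back from the tautological object on $\mathfrak X_\bullet$, which is associated with the $G$-module $U$. Hence $\Theta_j(M)\otimes B^\bullet$ is pulled back from the cosimplicial module $\Theta_j(U)\otimes\mathcal A^\bullet$ associated with the $G$-module $\Theta_j(U)$. Applying $\Gamma$ gives the result. $\square$

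*Proof of Theorem A.* Put $Q_j=\Theta_j(M)\otimes L_{d+1}$. By (2), we have $F^d/F^{d+1}\simeq\operatorname{colim}_j\Gamma(Q_j)$.

The module $Q_j$ lies in the thick tensor ideal generated by $P_d(M)\otimes L_{d+1}$, hence in that generated by $B$. The map $Q\to\operatorname{Tot}(Q\otimes B^\bullet)$ is an equivalence when $Q=B\otimes Y$, because the cosimplicial object then splits. The modules for which it is an equivalence form a thick subcategory. So it is an equivalence for $Q_j$, and Proposition 3.7 gives
$$\Gamma(Q_j)\simeq C^*\bigl(G;\ A_d\otimes\mathcal H(W(U))\otimes I^{(j)}(P_d(U))\bigr).$$

By Lemma 3.2(3), the complex $\mathcal H(W(U))$ is equivalent to a character $\chi_0$ placed in degree $ds$. A character is determined by its restriction to the even subgroup. In the three cases, the odd part of $W(U)$ is, up to shifts,
$$(E\otimes U_{\bar0})\oplus(U_{\bar1}^\vee\otimes E^\vee),\qquad E\otimes U_{\bar1},\qquad E\otimes U_{\bar0}.$$
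Thus $\chi_0$ is $\mathrm{Ber}^N$, $\det^{-N}$ or $\det^N$, respectively.

The $G$-module $P_d(U)$ is non-zero, projective and injective (Appendix A.2). Therefore $I^{(j)}(P_d(U))$ is a bounded complex of injective modules. After tensoring with it, cochains may be replaced by invariants. The union $\mathbf P$ of these complexes is a projective resolution of $k$ (Appendix A.3). Using formula (3) of the Appendix, we conclude that
$$F^d/F^{d+1}\simeq(A_d\otimes\chi_0\otimes\mathbf P)^G\langle ds\rangle\simeq C_*(G;A_d\otimes\chi_0\otimes\omega)\langle ds\rangle .$$
Here $\omega$ is trivial for $GL(d|d)$ and equals $\det^2$ for $Pe(d)$. So $\chi_0\otimes\omega=\chi$.

In particular, $F^d/F^{d'}$ is $ds$-connective for every $d'>d$. Taking $d'\geq ds$ and applying Lemma 3.5 shows that $F^d$ is $ds$-connective. $\square$

*Proof of the Corollary.* Apply $k\otimes^{\mathbb L}_{\operatorname{Sym}\mathfrak c}-$, which preserves connectivity, and use Lemma 2.2. The zeroth layer is $k$. The complex $\mathfrak c$ acts on it trivially, since it acts through traces on the zero module. Finally, $k\otimes^{\mathbb L}_{\operatorname{Sym}\mathfrak c}k\simeq\operatorname{Sym}(\mathfrak c[1])$. $\square$

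## 4 Computations and examples

### 4.1 Revisiting the ground field

Take $A=k$, so that $A_d=k$. The complexes computing $H_*(G_d;\chi)$ then have zero differential.

In the linear case, Cauchy's formula gives one class of degree $dN+2|\lambda|$ for each partition $\lambda$ with at most $d$ rows. After the shift, the $d$-th layer is the $d$-th symmetric power of a space with one generator in each degree $2N,2N+2,\dots$. These generators account for the stable classes of degrees $2N+1,2N+3,\dots$ which are absent from $H_*(\mathfrak{gl}_N)$.

For $Pe(d)$, the classes correspond to pairs of partitions with at most $d$ rows. Here $\lambda$ has even rows, $\mu$ has even columns, and $\mu_i=\lambda_i+2\mp N$ for $i\leq d$. The total degree is $(dN+|\lambda|+|\mu|)/2$. The layer $d=1$ is non-zero only for $\mathfrak{so}_N$ with $N$ even, where it has degree $N-1$. This accounts for the Pfaffian class. The layer $d=2$ accounts for the missing Pontryagin classes.

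### 4.2 Smooth algebras

An associative algebra is smooth in the sense of [CT] when its bimodule $\Omega^1_A$ of noncommutative differentials is projective. Equivalently, it has the lifting property for square-zero extensions [CQ].

**Proposition 4.1.** *If $A$ is finitely generated and smooth, then $H_0(A_d)$ is the coordinate ring of a smooth affine supervariety, and $A_d\simeq H_0(A_d)$.*

*Proof.* The lifting property shows that $\operatorname{Rep}_{d|d}A$ is smooth. So is the fixed locus of an involution on it. Thus $S=H_0(A_d)$ is smooth.

The cotangent complex of $A_d$, tensored with $S$, is $\Omega^1_A\otimes^{\mathbb L}_{A\otimes A^{\mathrm{op}}}(\operatorname{End}(U)^\vee\otimes S)$, or its coinvariants under the involution. By projectivity, this is $\Omega^1_S$ in degree zero. So $A_d\to S$ is a map of connective algebras which is bijective on $H_0$ and has zero relative cotangent complex. Such a map is a quasi-isomorphism. $\square$

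*Proof of Theorem B.* Put $G=GL(1|1)$ and $Y=\mathcal O(\operatorname{Rep}_{1|1}A)$. Since $F^2$ is $2N$-connective, Theorem A and Proposition 4.1 give
$$H_j(\mathfrak s_N(A))\cong H_{j-N}(G;Y\otimes\mathrm{Ber}^N)\qquad(0<j<2N).$$
It remains to compute the right-hand side in positive degrees.

*Step 1: a Tate complex.* Scalar matrices act trivially on the modules in question. Such a module is a weight graded space with anticommuting differentials $Q_\pm$ of weights $\pm1$. Let $a,b$ be commuting variables of degree $-1$ and weights $-1,1$. For a module $Y'$, let $\widehat C(Y')$ be the weight zero part of
$$Y'\otimes\bigl(\mathbb C[a^{\pm1},b]\oplus\mathbb C[a,b^{\pm1}]\longrightarrow\mathbb C[a^{\pm1},b^{\pm1}]\bigr),$$
with the additional differential $aQ_++bQ_-$. The kernel and cokernel of the displayed map give a fibre sequence
$$C^*(G;Y')\longrightarrow\widehat C(Y')\longrightarrow C_*(G;Y')[1].$$
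Hence $H_i(G;Y')\cong H_{i+1}\widehat C(Y')$ for $i\geq1$.

Suppose a map of modules with bounded weights is a quasi-isomorphism for both $Q_+$ and $Q_-$. Then it is one for $\widehat C$. To see this, filter the terms in which $a$ is inverted by powers of $b$, and filter the remaining term by powers of $a$. These filtrations are finite in each degree. The same statement holds for sheaves.

*Step 2: comparison with forms.* The reduced variety of $\operatorname{Rep}_{1|1}A$ is $X\times X$. By smoothness, locally
$$Y=\mathcal O_{X\times X}\otimes\Lambda(\beta)\otimes\Lambda(\gamma),$$
where $\beta$ and $\gamma$ are coordinates for the upper right and lower left entries, of weights $-1$ and $1$. The representations with values in the exterior algebra $\mathbb C[E_{12}]\subset\operatorname{End}(U)$ form the odd tangent bundle of $X$. Restriction to them gives a map $Y\to\Omega^*_X$. It takes $Q_-=\operatorname{ad}E_{21}$ to the de Rham differential, up to sign.

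Filter $Y$ by powers of the ideal $(\beta)$. The associated graded $Q_-$-complex is $\Lambda(\beta)$ tensored with the Koszul complex of the section which assigns to $(x,x')$ the inner derivation $f\mapsto f(x)-f(x')$. The zero scheme of this section is the diagonal. Along the diagonal, its bundle is $TX$, so the section is regular. The Koszul complex therefore resolves $\mathcal O_X$, and $Y\to\Omega^*_X$ is a $Q_-$-quasi-isomorphism. The same argument applies to the sheaf $\mathcal Y$ of holomorphic functions, and by symmetry there is a corresponding statement for $Q_+$.

*Step 3: conclusion.* By Step 2 and Grothendieck's comparison theorem [Gr], the map $Y\to\mathcal Y(X\times X)$ is a quasi-isomorphism for $Q_+$ and $Q_-$. Let $\iota$ be the diagonal embedding. By the Poincaré lemma, the same is true of the maps of sheaves
$$\mathcal Y\longrightarrow\iota_*\iota^{-1}\mathcal Y\longleftarrow\iota_*\mathbb C.$$
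Since $X\times X$ is Stein, Step 1 gives
$$\widehat C(Y\otimes\mathrm{Ber}^N)\simeq R\Gamma(X,\mathbb C)\otimes\widehat C(\mathrm{Ber}^N).$$
For $i\geq1$, it follows that
$$H_i(G;Y\otimes\mathrm{Ber}^N)\cong\bigoplus_qH^q_{\mathrm{dR}}(X)\otimes H_{i+q}(G;\mathrm{Ber}^N).$$
By Section 4.1, the last factor is $\mathbb C$ when $i+q\in\{N,N+2,\dots\}$, and is zero otherwise. Substituting $i=j-N$ gives the theorem. $\square$

For example, let $A$ be the group algebra of a free group of rank $r$. Then $X$ is a torus of dimension $r$, and
$$H_j(\mathfrak s_N(A))\cong\bigoplus_{i\geq N}\Lambda^{2i-j}(\mathbb C^r)\qquad\text{for }N<j<2N.$$

### 4.3 Algebras with few representations

**Corollary 4.2.** *Let $k$ be algebraically closed. Suppose that $A$ has a quasi-free resolution with finitely many generators in each degree, and finitely many simple modules in each dimension. Then, in the linear case, $H_j(\mathfrak s_N(A))$ is finite-dimensional for all $j$ and all $N\geq1$.*

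*Proof.* Only finitely many layers contribute in degree $j$. Each $H_q(A_d)$ is finitely generated over $\mathcal O(\operatorname{Rep}_{d|d}A)$. Powers of the ideal of odd functions give it a finite filtration by coherent equivariant modules on $\operatorname{Rep}_dA\times\operatorname{Rep}_dA$.

After tensoring with a finite-dimensional representation, the $GL_d\times GL_d$-invariants of such a module are finite over the ring of invariants. That ring is finite-dimensional, since its points are pairs of semisimple $d$-dimensional modules. The complex of Appendix A.1 now shows that each layer has finite-dimensional homology in each degree. $\square$

This applies to the enveloping algebra of any semisimple Lie algebra. The cobar construction of its Chevalley–Eilenberg coalgebra supplies the resolution.

## A Recollections

### A.1 Supergroups

Let $G$ be $GL(d|d)$ or $Pe(d)$. Write $G_{\bar0}$ for its even subgroup and $\mathfrak g_{\bar1}$ for the odd part of its Lie superalgebra. For $Pe(d)$, we have $G_{\bar0}=GL(U_{\bar0})$ and $\mathfrak g_{\bar1}=S^2U_{\bar0}\oplus\Lambda^2U_{\bar0}^\vee$.

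Since $G_{\bar0}$ is reductive, projective and injective rational modules coincide and form a tensor ideal [Se]. The derived coinvariants $C_*(G;Y)$ are computed by the relative Chevalley–Eilenberg complex $(S^*(\mathfrak g_{\bar1})\otimes Y)^{G_{\bar0}}$, with $S^i$ in degree $i$.

The algebra $\mathcal O(G)$ has a non-zero left-invariant functional, unique up to a scalar [MSS]. It is semi-invariant under right translation. Integration therefore gives a natural map $(Q\otimes\omega)_G\to Q^G$ for a character $\omega$. This map is bijective for $Q=\mathcal O(G)$, and hence for every injective $Q$. For a projective resolution $\mathbf P$ of $k$, we obtain
$$(Y\otimes\mathbf P)^G\simeq C_*(G;Y\otimes\omega).\tag{3}$$
Induction and coinduction from $G_{\bar0}$ differ by the twist $\Lambda^{\mathrm{top}}\mathfrak g_{\bar1}$. Testing on induced modules shows that $\omega$ restricts to this character. It is trivial for $GL(d|d)$, and equals $\det^{(d+1)-(d-1)}=\det^2$ for $Pe(d)$.

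**Lemma A.1.** *The orbit map from $GL(d|d)$ to the superscheme of non-degenerate odd supersymmetric forms on $U$ has a section. It is therefore a trivial $Pe(d)$-bundle.*

*Proof.* Over a commutative superalgebra, such a form has odd entries in its two diagonal blocks and an invertible off-diagonal block. A linear change of coordinates makes that block the identity. The form is then the standard form composed with $1+n$, where $n$ is self-adjoint and nilpotent. The binomial series $(1+n)^{1/2}$ gives the required isometry. $\square$

### A.2 Schur functors

We use the usual branching rules for the Schur functors $\mathbb S_\lambda$. In particular, $\mathbb S_\mu X\prec\mathbb S_\lambda X$ when $\lambda\subset\mu$.

The *hook criterion* of Berele and Regev [BR] says that $\mathbb S_\lambda(k^{d|d})$ vanishes exactly when $\lambda$ contains the square of side $d+1$. The module $P_d(k^{d|d})$ is simple, with highest weight $(d,\dots,d\,|\,0,\dots,0)$. This weight is typical, so the module is projective and injective over $GL(d|d)$ [Ka]. It remains so over $Pe(d)$, because $\mathcal O(GL(d|d))$ is a cofree $Pe(d)$-module by Lemma A.1.

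**Lemma A.2.** *Let $X$ be dualisable, and let $\mu$ be obtained from $\lambda$ by adding a box of content $c$. If $\dim X+c$ is invertible, then $\mathbb S_\lambda X\prec\mathbb S_\mu X$.*

*Proof.* Let $a=|\lambda|$. Let $e$ be Young's seminormal idempotent for a standard tableau of shape $\lambda$, and let $e'$ be the idempotent for its extension to $\mu$. Write $\pi\colon k[\Sigma_{a+1}]\to k[\Sigma_a]$ for the coordinate projection and $y$ for the last Jucys–Murphy element.

Checking on permutations, the partial trace of $\sigma$ over the last factor of $X^{\otimes(a+1)}$ is $\pi((\dim X+y)\sigma)$. We have $ye'=ce'$. Also $\pi(e')\in e\,k[\Sigma_a]\,e=ke$, and its coefficient at the identity is non-zero. So the partial trace of $e'$ is an invertible multiple of $e$. By definition, it factors through $\mathbb S_\mu X\otimes X^\vee$. $\square$

### A.3 Idempotent algebras

Let $P$ be dualisable, and let $C$ be the cofibre of the evaluation $P^\vee\otimes P\to\mathbf 1$. Put
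$$L(P)=\operatorname{colim}_jC^{\otimes j},\qquad I^{(j)}(P)=\operatorname{fib}(\mathbf 1\to C^{\otimes j}),\qquad I(P)=\operatorname{colim}_jI^{(j)}(P).$$
The object $I^{(j)}(P)$ has a finite filtration with quotients $C^{\otimes i}\otimes P^\vee\otimes P$, for $i<j$.

The triangle identity shows that $P\to P\otimes C$ is null. Hence $P\otimes L(P)=0$ and $I(P)\otimes L(P)=0$. Thus $L(P)$ is an idempotent commutative algebra [HA, §4.8.2]. Its modules are exactly the objects annihilated by $P$.

Finally, suppose $P$ is a non-zero finite-dimensional projective $G$-module. Then $I^{(j)}(P)$ is a complex of projectives in degrees $0,\dots,j-1$. Evaluation is surjective, so $C^{\otimes j}$ is $j$-connective. Therefore $I(P)$ is a projective resolution of $k$.
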